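\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[theo]{Remark}

\begin{document}

\title{Holonomy and Rigidity of Quasi-Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $m$-quasi-Einstein equation for an arbitrary vector field and any finite $m\neq0$. We show that the vector field is tangent to a single local factor of the metric, that this factor has full holonomy $\SO(k)$, and that its complement is Einstein. In particular every nontrivial K\"ahler quasi-Einstein metric splits off a surface. This extends the splitting theorem of Case, Shu and Wei from gradient fields to all vector fields, and from K\"ahler metrics to all holonomy groups. We also show that the nontrivial compact K\"ahler examples are flat sphere bundles over K\"ahler-Einstein manifolds, and classify them when $m\notin(0,2)$.
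\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected Riemannian manifold and $X$ a vector field on $M$. The triple $(M,g,X)$ is called ($m$-)quasi-Einstein if
\begin{equation}\label{QE}
\Ric+\frac12\Lie_Xg-\frac1m X^\flat\otimes X^\flat=\lambda g
\end{equation}
for some $\lambda\in\mathbb R$. Throughout, $m$ is a finite nonzero real number, and we call a solution trivial if $X\equiv0$. For $X=\nabla f$ and $m$ a positive integer, \eqref{QE} describes the bases of warped product Einstein metrics \cite{KK}. For $m=2$ and general $X$ it is the equation for the horizon of an extremal vacuum black hole \cite{KuLu}. The limiting case $m=\infty$ is the Ricci soliton equation.

Case, Shu and Wei \cite[Theorem 1.3]{CSW} proved that a complete simply connected K\"ahler solution with $X=\nabla f$ and $m>0$ is the product of an Einstein manifold and a quasi-Einstein surface. They deduced that compact gradient K\"ahler solutions are trivial. Local versions of the splitting were given by Maschler \cite[Theorem A.1]{Maschler} and, for all $m\neq 0$ and in any signature, by Selvi and Sa\u glam (see \cite[Section 2.1]{SS}). Gradient solutions on Riemannian products were treated by He, Petersen and Wylie \cite{HPW}. All of these results work with the function $u=e^{-f/m}$, for which \eqref{QE} becomes linear.

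No such function exists when $X^\flat$ is not closed, and there are then more solutions. For example, the horizon of the extremal Kerr black hole is a nontrivial compact K\"ahler solution. We show that the splitting nevertheless holds for every vector field, and that it is a special case of a statement about arbitrary holonomy.

\begin{theo}\label{main}
Let $(M^n,g,X)$ be a nontrivial quasi-Einstein manifold, not necessarily complete. Let $\D$ be the smallest parallel distribution containing $X$, and let $k$ be its rank. Then the restricted holonomy group of $g$ is $\SO(k)\times H$, where $\SO(k)$ acts only on $\D$ and $H$ acts only on $\D^\perp$.

Near each point, $M=M_1^{n-k}\times M_2^k$ is a Riemannian product in which $M_1$ is Einstein with constant $\lambda$, $X$ is a vector field on $M_2$, and $M_2$ is quasi-Einstein with holonomy $\SO(k)$. The splitting is global if $M$ is complete and simply connected.
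\end{theo}

Thus a metric whose restricted holonomy is irreducible and different from $\SO(n)$ carries no nontrivial solution of \eqref{QE}, even locally. The theorem is sharp, since every $k$ and every Einstein factor occur (Remark~\ref{sharp}). It fails for $m=\infty$, because of products of solitons and the K\"ahler-Ricci solitons of \cite{Cao}. For K\"ahler metrics it gives

\begin{theo}\label{Kahler}
A nontrivial K\"ahler quasi-Einstein manifold is locally a K\"ahler product $M_1\times M_2$, where $M_1$ is K\"ahler-Einstein with constant $\lambda$, $M_2$ is a quasi-Einstein surface, and $X$ is a vector field on $M_2$. The splitting is global if $M$ is complete and simply connected.
\end{theo}

We next turn to compact manifolds, always without boundary. Kami\'nski and Lewandowski \cite{KaLe} showed that a nontrivial compact oriented quasi-Einstein surface is a sphere. Colling, Dunajski, Kunduri and Lucietti \cite[Theorem 1.1]{CDKL} found all solutions on $S^2$ with an isometric circle action and $dX^\flat\not\equiv0$. They are
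\begin{equation}\label{spheres}
g=\frac{d\rho^2}{B}+B\,d\phi^2,\qquad
X^\flat=-\frac{m}{1+\rho^2}\,(\rho\,d\rho-B\,d\phi),\qquad |\rho|\le\rho_1 .
\end{equation}
Here $B(\rho)$ is an even solution of
\[
B''+\frac{m\rho}{1+\rho^2}B'+\frac{2m}{(1+\rho^2)^2}B+2\lambda=0
\]
which is positive on $(-\rho_1,\rho_1)$ and has simple zeros at $\pm\rho_1$, and $\phi$ has period $4\pi/|B'(\rho_1)|$. Such spheres exist exactly when $m>0$ or $\lambda>0$. Extending the work of Dunajski and Lucietti \cite{DL} for $m=2$, Colling and Dunajski \cite[Corollary 1.2]{CD} proved that for $m\notin(0,2)$ every nontrivial solution on $S^2$ is of the form \eqref{spheres}. We carry these results over to K\"ahler manifolds of every dimension.

\begin{theo}\label{compact}
The nontrivial compact K\"ahler quasi-Einstein manifolds are exactly the quotients
\begin{equation}\label{bundle}
M=(\tilde N\times S^2)/\pi_1(N).
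\end{equation}
Here $N$ is a compact K\"ahler-Einstein manifold with constant $\lambda$ (possibly a point), and $S^2$ carries a nontrivial quasi-Einstein structure with the same $m$ and $\lambda$. The group $\pi_1(N)$ acts on $S^2$ through a character $\chi:\pi_1(N)\to U(1)$, by rotations preserving this structure.

If $m\notin(0,2)$, or if $\chi$ has infinite image, then the sphere is one of \eqref{spheres}. For these spheres every character is allowed.
\end{theo}

As a complex manifold, \eqref{bundle} is $\mathbb P(L\oplus\mathcal O)\to N$, where $L$ is the flat unitary line bundle of $\chi$. So for every $m$, a compact K\"ahler manifold not of this form has only trivial solutions. In dimension $n$, a Killing field commuting with $X$ is constructed in \cite[Theorem 1.1]{CD} for compact non-gradient solutions with $m\ge2$ or $m\le2-n$. For K\"ahler metrics the dependence on $n$ disappears.

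\begin{coro}\label{coro}
Let $(M,g,X)$ be a nontrivial compact K\"ahler quasi-Einstein manifold with $m\notin(0,2)$. Then $M$ has a nonzero holomorphic Killing field commuting with $X$. If $m<0$, then $\lambda>0$.
\end{coro}

One case of the compact classification is not settled here. For $0<m<2$ we do not know whether $S^2$ has nontrivial solutions other than \eqref{spheres}. By Theorem~\ref{compact}, this is the only remaining question about compact K\"ahler solutions in any dimension.

In Section~\ref{formulas} we derive an algebraic identity that takes the place of the potential function. Sections~\ref{Einstein} and~\ref{Ksec} treat Einstein metrics, products and K\"ahler metrics. Theorems~\ref{main} and~\ref{Kahler} are proved in Section~\ref{hol}, and Theorem~\ref{compact} in Section~\ref{cpt}.

\section{Formulas for Quasi-Einstein Metrics}\label{formulas}

Put $\alpha=-\frac1mX^\flat$ and
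\[
S(Y,Z)=\frac12\big((\nabla_Y\alpha)(Z)+(\nabla_Z\alpha)(Y)\big)+\alpha(Y)\alpha(Z).
\]
Then \eqref{QE} reads
\begin{equation}\label{QES}
mS=\Ric-\lambda g .
\end{equation}
If $\alpha=d\log u$, then $S=u^{-1}\Hess\,u$. We identify $1$-forms with vector fields using $g$. We will use the fact that $g$ and $X$ are real analytic in harmonic coordinates \cite[Section 2]{CDKL}.

\begin{lem}\label{split}
Suppose that $X$ is tangent to a parallel distribution $\D$. Then $\nabla_YX=0$ for $Y\perp\D$, and $\Ric=\lambda g$ on $\D^\perp$. Hence in the local product with $TM_1=\D^\perp$ and $TM_2=\D$, the factor $M_1$ is Einstein and $X$ is a solution of \eqref{QE} on $M_2$.
\end{lem}

\begin{proof}
Let $Y\perp\D$ and $Z\in\D$. Every covariant derivative of $\alpha$ vanishes on $\D^\perp$. Therefore $S=0$ on $\D^\perp$, and $(\nabla_Y\alpha)(Z)=2S(Y,Z)$. The latter is zero by \eqref{QES}, since $\Ric(Y,Z)=0$.
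\end{proof}

The equation prescribes only the symmetric part of $\nabla\alpha$. Its prolongation, studied in general in \cite{NR}, determines the derivatives of the skew part. We need it only along flat directions, where it leads to an algebraic formula for $d\alpha$. All tensors are extended complex multilinearly.

\begin{lem}\label{flat}
Let $E,E'$ be real or complex vector fields on an open set with
\[
\nabla_EE=\nabla_EE'=\nabla_{E'}E=\nabla_{E'}E'=0,\qquad S(E,E')=0 .
\]
Denote derivatives along $E$ and $E'$ by subscripts $x$ and $y$, and put
\[
a=\alpha(E),\quad b=\alpha(E'),\quad w=\tfrac12d\alpha(E,E'),\quad s=S(E,E),\quad t=S(E',E').
\]
If $s_y=t_x=0$, then
\begin{align}
3w^2&=ta^2+sb^2+st,\label{e1}\\
(t+b^2)\,s_x&=-4a(3w^2+st)-8sbw.\label{e2}
\end{align}
If in addition $E,E'$ are real and $s_x\equiv0$, then $sb\equiv0$.
\end{lem}

\begin{proof}
The fields $E,E'$ commute, and the definitions give
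\begin{equation}\label{ab}
a_x=s-a^2,\qquad a_y=-w-ab,\qquad b_x=w-ab,\qquad b_y=t-b^2 .
\end{equation}
From $a_{xy}=a_{yx}$ and $b_{xy}=b_{yx}$ we get
\begin{equation}\label{w}
w_x=-3aw-sb,\qquad w_y=-3bw+ta .
\end{equation}
Differentiating again,
\begin{align*}
(w_x)_y&=3w^2+12abw-3ta^2+sb^2-st,\\
(w_y)_x&=-3w^2+12abw-ta^2+3sb^2+st .
\end{align*}
Equating these gives \eqref{e1}. The derivative of \eqref{e1} along $E$ is
\[
6w(-3aw-sb)=2ta(s-a^2)+2sb(w-ab)+(t+b^2)s_x,
\]
and substituting $ta^2+sb^2=3w^2-st$ gives \eqref{e2}.

For the last statement, suppose that $sb\neq0$ on an open set. Since $s_x=0$, \eqref{e2} becomes
\begin{equation}\label{e3}
a(3w^2+st)+2sbw=0 .
\end{equation}
Its derivative along $E$ is
\[
(s-a^2)(3w^2+st)-18a^2w^2-14sabw+2sw^2-2s^2b^2=0 .
\]
By \eqref{e3}, $-14sabw=7a^2(3w^2+st)$. Inserting this and dividing by $s$ yields $5w^2+st+6ta^2-2sb^2=0$. Together with \eqref{e1}, this gives
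\[
w^2=t(3s+8a^2),\qquad sb^2=t(8s+23a^2).
\]
In particular $t\neq0$. We substitute these into $a^2(3w^2+st)^2=4s^2b^2w^2$, which follows from \eqref{e3}, and obtain
\begin{equation}\label{poly}
a^2(5s+12a^2)^2=s(8s+23a^2)(3s+8a^2).
\end{equation}
Along an integral curve of $E$ the function $s$ is constant, so $a$ is a root of a fixed nonzero polynomial and is constant too. By \eqref{ab}, $a^2=s$. Then \eqref{poly} says $289s^3=341s^3$, a contradiction.
\end{proof}

\section{Einstein Metrics and Product Metrics}\label{Einstein}

We first show that on an Einstein manifold every solution is locally a gradient. In dimension two this is observed in \cite[Section 2]{CDKL}. The complete gradient solutions on Einstein manifolds are discussed in \cite{CSW,HPW}.

\begin{prop}\label{Ein}
Let $(M^n,g,X)$ be a nontrivial quasi-Einstein manifold whose Ricci tensor is a constant multiple of $g$, so that $S=cg$ with $c$ constant. Then $d\alpha=0$. If $c=0$, then $X$ is locally a multiple of a nonzero parallel vector field. If $c\neq0$, then the restricted holonomy group is $\SO(n)$.
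\end{prop}

\begin{proof}
Write $\Ric=\lambda_0g$ and $\mu=\lambda_0+(n-1)c$. Put
\[
F_{ij}=\nabla_i\alpha_j-\nabla_j\alpha_i,\qquad \xi_j=\alpha^iF_{ij},\qquad z=|\alpha|^2,\qquad |F|^2=F_{ij}F^{ij}.
\]
Then $\xi\perp\alpha$ and $\nabla_i\alpha_j=cg_{ij}-\alpha_i\alpha_j+\frac12F_{ij}$. Hence
\begin{equation}\label{dz}
\divg\alpha=nc-z,\qquad dz=2(c-z)\alpha-\xi,\qquad \Lie_\alpha z=2z(c-z).
\end{equation}
The Ricci identity $\nabla^i\nabla_j\alpha_i-\nabla_j\divg\alpha=\lambda_0\alpha_j$ becomes
\[
\nabla^iF_{ij}=-3\xi_j-2\mu\alpha_j .
\]
It follows that $\divg\xi=-\frac12|F|^2+2\mu z$. Since $\nabla^j\nabla^iF_{ij}=0$, we get
\begin{equation}\label{F2}
|F|^2=\tfrac43\mu(2z+nc).
\end{equation}
So $d\alpha=0$ will follow once we show that $\mu=0$.

By Cartan's formula and \eqref{dz},
\[
\Lie_\alpha F=d\xi=2\xi\wedge\alpha+2(c-z)F,\qquad
\Lie_\alpha\xi=\iota_\alpha d\xi=(2c-4z)\xi .
\]
Using $\Lie_\alpha g=2(cg-\alpha\otimes\alpha)$, we obtain
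\begin{equation}\label{LF}
\Lie_\alpha|F|^2=-4z|F|^2-4|\xi|^2,\qquad \Lie_\alpha|\xi|^2=(2c-8z)|\xi|^2 .
\end{equation}
Inserting \eqref{F2} into the first of these equations gives
\[
|\xi|^2=-\tfrac43\mu z\big(z+(n+1)c\big),
\]
and inserting this into the second gives
\[
\mu z^2\big(2z+(3n+4)c\big)=0 .
\]
If $\mu\neq0$, then on the nonempty open set where $z>0$ the function $z$ is constant and $c<0$. This contradicts $\Lie_\alpha z=2z(c-z)$. Thus $\mu=0$ and $d\alpha=0$.

Locally $\alpha=d\log u$ with $\Hess\,u=cug$. If $c=0$, then $\nabla u$ is parallel. In general
\[
R(Y,Z)\nabla u=c\big(du(Y)Z-du(Z)Y\big),
\]
so by the pair symmetry of the curvature tensor, $R(\nabla u,W)=c\,\nabla u\wedge W$ as skew endomorphisms. If $c\neq0$, then at a point where $du\neq0$ these endomorphisms generate $\mathfrak{so}(n)$.
\end{proof}

Next we consider a solution with nonzero components along both factors of a product.

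\begin{prop}\label{product}
Let $(M_1\times M_2,g_1+g_2,X)$ be quasi-Einstein, and write $\alpha=\alpha_1+\alpha_2$ for the components of $\alpha$ along the factors. If $\alpha_1$ and $\alpha_2$ are both nonzero on a nonempty open set $U$, then $S=0$ on a nonempty open subset of $U$.
\end{prop}

\begin{proof}
By \eqref{QES}, $S=S_1+S_2$, where $S_i$ is a tensor on $M_i$ satisfying the contracted Bianchi identity $2\divg S_i=d\tr S_i$.

Nonzero vectors $v\in TM_1$ and $v'\in TM_2$ extend locally to geodesic vector fields $E$ on $M_1$ and $E'$ on $M_2$. Their lifts satisfy the hypotheses of Lemma~\ref{flat}. Put $P=S_1+\alpha_1\otimes\alpha_1$ and $Q=S_2+\alpha_2\otimes\alpha_2$. Then \eqref{e1} says
\begin{equation}\label{PQ}
P(v,v)\,Q(v',v')=\tfrac34\,d\alpha(v,v')^2+\alpha_1(v)^2\alpha_2(v')^2 .
\end{equation}
At a point of $U$, this shows that $P$ and $Q$ are nonzero and semidefinite, and that their kernels are contained in $\ker\alpha_1$ and $\ker\alpha_2$ respectively.

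If $P(v,v)=0$ for all $v\in\ker\alpha_1$, then $P$ is a multiple of $\alpha_1\otimes\alpha_1$. Otherwise choose $v\in\ker\alpha_1$ with $P(v,v)\neq0$. Then \eqref{PQ} shows that $Q$ has rank one, so $Q$ is a multiple of $\alpha_2\otimes\alpha_2$. These two alternatives define closed subsets covering $U$, and one of them has interior. After shrinking $U$ and relabelling the factors, we may assume that on $U$
\[
S_1=s_0\,e\otimes e,\qquad e=\alpha_1/|\alpha_1| .
\]
By \eqref{PQ}, $d\alpha(v,v')=0$ whenever $e(v)=0$.

Fix a point of $U$ and a vector $v'$ with $\alpha_2(v')\neq0$, so that $t+b^2=Q(v',v')\neq0$. As functions of $v$, the quantities $a$ and $w$ are multiples of $e(v)$, and $s$ is a multiple of $e(v)^2$. Since $s_x=(\nabla_vS_1)(v,v)$, equation \eqref{e2} gives
\[
(\nabla_vS_1)(v,v)=C\,e(v)^3
\]
for some number $C$. Taking $v=e$ shows that $C=ds_0(e)$. On the other hand, polarizing and taking the trace gives $2\divg S_1+d\tr S_1=3Ce$. By the Bianchi identity this is $2\,ds_0=3Ce$. Hence $2C=3C$, and $C=0$.

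Thus $s_x\equiv0$ on $U$ for every choice of $E$, and the last statement of Lemma~\ref{flat} gives $S_1=0$ on $U$. Now choose $v$ with $a\neq0$. Then \eqref{e2} gives $w=0$, and \eqref{e1} gives $t=0$. As $v'$ is arbitrary, $S_2=0$ on $U$.
\end{proof}

\section{K\"ahler Quasi-Einstein Metrics}\label{Ksec}

The proof in \cite{CSW} rests on the fact that both $\Hess\,u$ and $u^{-1}\Hess\,u$ define closed $(1,1)$-forms. We use the closedness of the Ricci form in a similar way. In place of the function $u$ we have the $(0,1)$-part of $\alpha$, which turns out to be $\bar\partial$-closed.

\begin{prop}\label{Kprop}
Let $(M,g,J,X)$ be a K\"ahler quasi-Einstein manifold and $\beta=\alpha^{0,1}$. Then
\begin{equation}\label{dbar}
\nabla^{0,1}\beta=-\beta\otimes\beta ,
\end{equation}
and the distribution $\mathrm{Span}\{X,JX\}$ is parallel on the set where $X\neq0$.
\end{prop}

\begin{proof}
By \eqref{QES}, $S$ is $J$-invariant, so it vanishes on pairs of $(0,1)$-vectors. Let $z^i$ be holomorphic coordinates, and let $E_i$ be the vector field dual to $dz^i$ under $g$. The $E_i$ form a frame of $T^{0,1}M$, and their covariant derivatives in $(0,1)$-directions vanish. Lemma~\ref{flat} therefore applies to each pair $E_i,E_j$, with $s=t=0$, and \eqref{e1} gives $d\alpha(E_i,E_j)=0$. So $\bar\partial\beta=0$. Since also $S(E_i,E_j)=0$, we get \eqref{dbar}.

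Put $\sigma=d\beta=\partial\beta$, a closed form of type $(1,1)$. We have
\[
S_{i\bar j}\,dz^i\wedge d\bar z^j=\tfrac12(\sigma-\bar\sigma)+\bar\beta\wedge\beta .
\]
The left side is closed by \eqref{QES}, because the Ricci form and the K\"ahler form are closed. Hence
\[
0=d(\bar\beta\wedge\beta)=\bar\sigma\wedge\beta-\bar\beta\wedge\sigma .
\]
The two terms have different types, so $\bar\beta\wedge\sigma=0$. Applying $d$ once more gives $\bar\sigma\wedge\sigma=0$.

At a point where $\beta\neq0$, the first of these equations means that $\sigma=\bar\beta\wedge\eta$ for a $(0,1)$-form $\eta$. The second then reads
\[
(\bar\beta\wedge\bar\eta)\wedge(\beta\wedge\eta)=0 .
\]
The product of a nonzero $(0,2)$-form with its conjugate is nonzero, so $\beta\wedge\eta=0$. Thus $\sigma=h\,\bar\beta\wedge\beta$ for a complex function $h$. Since $\nabla_i\beta_{\bar j}=\sigma_{i\bar j}$, this and \eqref{dbar} give
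\[
\nabla\beta=(h\bar\beta-\beta)\otimes\beta .
\]
So the complex line spanned by $\beta$ is parallel, and hence so is $\mathrm{Span}\{X,JX\}$.
\end{proof}

\section{Holonomy of Quasi-Einstein Metrics}\label{hol}

We recall three standard facts, none of which requires completeness.

\begin{enumerate}
\item On a simply connected Riemannian manifold there is a parallel orthogonal decomposition $TM=T_0\oplus T_1\oplus\dots\oplus T_r$, along which $M$ is locally a product. The holonomy group is $H_1\times\dots\times H_r$, where $H_i$ acts nontrivially and irreducibly on $T_i$ and trivially on the other summands \cite[Chapter IV, Section 5]{KN}.
\item If the metric is real analytic, every connected open subset has the same restricted holonomy group as $M$ \cite[Chapter II, Section 10]{KN}.
\item If the restricted holonomy of a $k$-dimensional metric is irreducible and is not $\SO(k)$, then $k\geq3$ and the metric is Einstein or locally K\"ahler. This follows from the Berger-Simons classification, since irreducible locally symmetric metrics, quaternion-K\"ahler metrics, and metrics with holonomy $G_2$ or $\mathrm{Spin}(7)$ are Einstein \cite[Chapters 10 and 14]{Besse}.
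\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
On the universal cover, the smallest parallel distribution containing $X$ is invariant under deck transformations. So we may assume that $M$ is simply connected. Decompose $TM$ as in (1), and let $\alpha_i$ be the component of $\alpha$ in $T_i$. By analyticity, each $\alpha_i$ is either identically zero or nonzero on a dense open set.

Suppose that two components are not identically zero. Applying Proposition~\ref{product} in a product neighborhood, we find an open set on which $S=0$. On a smaller open set, $X$ is then a multiple of a parallel vector field, by Proposition~\ref{Ein}. By (2) this vector field lies in $T_0$, so $\alpha_i=0$ there for all $i\ge1$. This is a contradiction. Hence $X$ is tangent to a single $T_i$, and by Lemma~\ref{split} it is a nontrivial solution on the corresponding local factor $M'$.

If $i=0$, then $M'$ is flat. By Proposition~\ref{Ein}, either $\dim M'=1$ or $c=0$. In both cases $X$ is a multiple of a parallel section of $T_0$ on some open set. This section extends to a parallel field on $M$, and by analyticity $X$ is a multiple of it everywhere. So $k=1$, and the holonomy acts trivially on $\D$.

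If $i\geq1$, then $\D=T_i$, and by (2) the restricted holonomy of $M'$ is $H_i$. Suppose that $H_i\neq\SO(k)$. By (3), $k\ge3$ and $M'$ is Einstein or locally K\"ahler. In the Einstein case, Proposition~\ref{Ein} gives either a local parallel vector field or holonomy $\SO(k)$. In the K\"ahler case, Proposition~\ref{Kprop} gives a parallel distribution of rank two on an open set. By (2), each of these conclusions contradicts our assumptions on $H_i$. Therefore $H_i=\SO(k)$.

The remaining assertions follow from Lemma~\ref{split}, fact (2) and the de Rham decomposition theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kahler}]
The complex structure $J$ commutes with the subgroup $\SO(k)$ of the holonomy group. If $k\geq2$, the fixed space of this subgroup is $\D^\perp$. Then $J$ preserves $\D$, and since it commutes with $\SO(k)$ we must have $k=2$. So whether $k=1$ or $k=2$, the distribution $\D+J\D$ is parallel and $J$-invariant, has rank two, and contains $X$. Now apply Lemma~\ref{split} and the de Rham theorem.
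\end{proof}

\begin{Remark}\label{sharp}
Let $k\geq1$, and let $M_2=\mathbb R\times\mathbb R^{k-1}$ with the metric $dr^2+e^{2r}g_{\mathbb R^{k-1}}$, which is hyperbolic space when $k\ge2$. For $\alpha=dr$ we have $S=g$, so \eqref{QE} holds with $\lambda=-(k-1+m)$. The holonomy is $\SO(k)$. Moreover, the product of any solution with any Einstein manifold of constant $\lambda$ is again a solution. Hence Theorem~\ref{main} admits no further restriction on $k$ or on $M_1$.
\end{Remark}

\section{Compact K\"ahler Quasi-Einstein Metrics}\label{cpt}

When $\lambda\le0$, the universal cover of a compact solution need not be compact, and the fundamental group might a priori act non-discretely on the two-dimensional factor. The next proposition deals with this. The use of a holomorphic vector field and of the indices of the zeros of $X$ comes from the two-dimensional arguments of \cite{KaLe} and \cite[Section 4]{CD}.

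\begin{prop}\label{S2}
Let $(M,g,X)$ be a nontrivial compact quasi-Einstein manifold, with $X$ tangent to a parallel distribution of rank two. Write $\tilde M=M_1\times M_2$ for the corresponding splitting, with $\dim M_2=2$. Let $G$ be the group of orientation-preserving isometries of $M_2$ that preserve $X$. Then $M_2$ is a sphere, and it has a holomorphic coordinate $\zeta\in\mathbb C\cup\{\infty\}$ in which $G$ acts by rotations $\zeta\mapsto e^{i\theta}\zeta$.
\end{prop}

\begin{proof}
The deck group preserves the splitting and so acts on $M_2$. A subgroup of index at most two acts through $G$. Hence $G$ acts cocompactly on $M_2$.

We first show that $X$ has a zero. On $M_2$ we have $S=\frac12(\tr S)g$. With $z=|\alpha|^2$, this gives $\divg\alpha=\tr S-z$ and $dz(\alpha)=z\tr S-2z^2$. Therefore
\[
\divg(\alpha/z)=1
\]
wherever $\alpha\neq0$. By Lemma~\ref{split} the same identity holds on $M$. If $\alpha$ had no zeros, this would contradict the divergence theorem.

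Let $V$ be the $(1,0)$-vector field on $M_2$ dual to $\beta$. By \eqref{dbar}, $\bar\partial V=-\beta\otimes V$. Locally $\beta=\bar\partial\varphi$ for a complex function $\varphi$, and then $e^\varphi V$ is holomorphic. Thus the zero set $\Sigma\subset M_2$ of $X$ is nonempty and discrete, and every zero has positive index.

Suppose that $M_2$ is noncompact, so that it is biholomorphic to the plane or the disc. The group $G$ is closed in the isometry group and preserves $\Sigma$. Its identity component therefore fixes each point of $\Sigma$. Choose $p\in\Sigma$. If the identity component were nontrivial, it would be the group of rotations about $p$ in a uniformizing coordinate. This group has no other fixed point, so $\Sigma=\{p\}$. Then $G$ would fix $p$ and could not act cocompactly.

So $G$ is a discrete cocompact group of isometries. It is finitely generated and linear, and by Selberg's lemma it has a torsion-free subgroup of finite index. The quotient of $M_2$ by this subgroup is a compact oriented surface of nonpositive Euler characteristic. On it $X$ has at least one zero, and all its zeros have positive index. This contradicts the Poincar\'e-Hopf theorem. Hence $M_2$ is compact, and being simply connected it is a sphere.

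Since $H^{0,1}(S^2)=0$, there is a unique complex function $\varphi$ on $M_2$ with $\bar\partial\varphi=\beta$ and $\int\varphi=0$. By uniqueness it is $G$-invariant. So $Z=e^\varphi V$ is a nonzero $G$-invariant holomorphic vector field. In a suitable coordinate, either $Z=c\,\zeta\partial_\zeta$ or $Z=\partial_\zeta$. The M\"obius transformations preserving $Z$ are the maps $\zeta\mapsto a\zeta$ in the first case and the translations in the second. As $G$ is compact, it consists of rotations in the first case and is trivial in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
By Theorem~\ref{Kahler} and Proposition~\ref{S2}, $\tilde M=M_1\times S^2$ with $M_1$ K\"ahler-Einstein. The group $\pi_1(M)$ acts on each factor by holomorphic isometries, and it acts on $S^2$ through a character $\chi$ with values in $G\subset U(1)$.

This action preserves $M_1\times\{\zeta=0\}$. Hence $\pi_1(M)$ acts freely, properly discontinuously and cocompactly on $M_1$. The quotient $N$ is a compact K\"ahler-Einstein manifold with $\tilde N=M_1$ and $\pi_1(N)=\pi_1(M)$, which gives \eqref{bundle}. Conversely, the product structure on $\tilde N\times S^2$ solves \eqref{QE} and descends to any quotient \eqref{bundle}.

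If $m\notin(0,2)$, the sphere is one of \eqref{spheres} by \cite[Corollary 1.2]{CD}. Now let $0<m<2$ and suppose that $\chi$ has infinite image. Then the closed group $G$ is all of $U(1)$. We have $dX^\flat\not\equiv0$, since gradient solutions on $S^2$ are trivial \cite[Theorem 1.2]{CSW}. So \cite[Theorem 1.1]{CDKL} applies and again gives \eqref{spheres}. Finally, the structures \eqref{spheres} are invariant under all rotations in $\phi$, so every character is allowed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
By Theorem~\ref{compact}, the sphere is one of \eqref{spheres}. The holomorphic Killing field $\partial_\phi$ commutes with $X$ and with the action of $\pi_1(N)$, so it descends to $M$. Integrating the trace of \eqref{QE} over $S^2$ gives
\[
8\pi=2\lambda\,\mathrm{Area}(S^2)+\frac1m\int_{S^2}|X|^2 ,
\]
so $m<0$ forces $\lambda>0$.
\end{proof}

\end{document}
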